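\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}
\title[Periods of Hecke translates on $\Gamma_0(N)$]
{Periods of Hecke translates and an Eichler--Shimura--Manin theorem for every $\Gamma_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
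\subjclass[2020]{Primary 11F67; Secondary 11F11, 11F25}
\keywords{Period polynomials, Hecke operators, mass equidistribution}

\begin{abstract}
Fukuhara and Yang proved that the kernel functions $R_n$ of the periods of one parity span $S_{w+2}(\Gamma_0(2))$. At levels $N\ge6$ there are too few such functions. We show that at every level the Hecke translates $T_mR_n$ with $m\le M(N)$ span the cusp forms, where $M(N)$ does not depend on $w\ge6$. For $N\ge 6$ and large $w$ we also find the least number of translates needed. For even $n$, and operators in the algebra generated by the $T_m$ and the Fricke involution, it is exactly $\lfloor\psi/6\rfloor+1$, where $\psi$ is the index of $\Gamma_0(N)$. At prime level this minimum is attained by $1,T_p,T_{p^2},\dots$ for almost all primes $p$. As an application, the formula of Fukuhara and Yang for the matrices of Hecke operators extends to all levels.
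\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a cusp form of even weight $w+2$ on $\Gamma_0(N)$. A basic question is how much of $f$ can be recovered from its periods
$$
 r_n(f)=\int_0^{i\infty}f(z)z^n\,dz,\qquad 0\le n\le w.
$$
Dually, one asks for the span of the cusp forms $R_n$ which represent these functionals. At level one the periods of either parity determine $f$, by the Eichler--Shimura--Manin theorem (see \cite{KZ}). Fukuhara and Yang \cite{FY} proved the same at level two, by exhibiting bases among the $R_n$ of one parity. They also computed the odd periods of $T_mR_n$, for even $n$ and every $N$, in terms of Bernoulli numbers. At level two the two results together give the matrices of the Hecke operators.

The small levels are now well understood. Level four was treated in \cite{FY4}. Choie, Park and Zagier \cite{CPZ} proved that the even and odd period maps are injective for $N=2,3,5$. Wang \cite[Theorem 1.1]{Wang} has shown that any $\dim S_{w+2}(\Gamma_0(N))$ distinct periods determine $f$ when $N>1$ and $X_0(N)$ has genus zero. This contains the bases of \cite{FY} and those suggested there for $N=3,4,5$. For level one, see also \cite{Lam}.

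As was pointed out in \cite{FY}, the periods of one parity cannot suffice once the index $\psi=[\SL_2(\ZZ):\Gamma_0(N)]$ exceeds $6$. There are about $w/2$ of them, and the dimension is about $\psi w/12$. The usual remedy is to integrate along other paths as well, as in \cite{PP} and \cite[Section 4]{Wang}. Here we keep the path, and use the translates $T_mR_n$ to which the formulas of \cite{FY} apply. (Their weight two analogues have been studied in connection with torsion on elliptic curves; see \cite{Va}.) Sturm's bound shows that the translates with $m\le(w+2)\psi/12$ span. That bound grows with the weight, whereas counting dimensions only requires about $\psi/6$ translates.

We prove that the dimension count gives the right answer in large weight, at every level (Theorems \ref{sharp} and \ref{comm}). We also prove that one fixed list $T_1,\dots,T_{M(N)}$ works in all weights (Theorem \ref{fixed}).

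The method is as follows. A contour integral shows that a cusp form whose periods of one parity vanish is exponentially small on a subsurface of area $2\pi$ in $\Gamma_0(N)\backslash\HH$. The whole surface has area $\pi\psi/3$. By the mass equidistribution of Holowinsky and Soundararajan \cite{HS}, a Hecke eigenform of large weight has about $6/\psi$ of its mass on that subsurface. Comparing the two facts gives the sharp count. The theorem for all weights uses the same contour integral, together with Tur\'an's lemma and an analysis at the cusps. It does not use mass equidistribution.

\section{Definitions and statements of results}

We fix $N\ge2$, and implied constants may depend on $N$. Let $w>0$ be even and put
$$
 k=w+2,\qquad S=S_k(\Gamma_0(N)),\qquad d_w=\dim S,\qquad M_0=\lfloor\psi/6\rfloor+1 .
$$
We write $z=x+iy$, $e(z)=e^{2\pi iz}$, $d\mu=y^{-2}dx\,dy$ and $(f,g)=\int_{\Gamma_0(N)\backslash\HH}f\bar g\,y^kd\mu$. For $\alpha=\sm abcd$ we put $(f|\alpha)(z)=(\det\alpha)^{k/2}(cz+d)^{-k}f(\alpha z)$. The Fricke involution is $\omega f=f|\sm0{-1}N0$.

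\begin{defn}
\begin{enumerate}
\item The letter $I$ denotes either the set of even $n$, or the set of odd $n$, with $0<n<w$. We put $r_I(f)=(r_n(f))_{n\in I}$.
\item As in \cite{FY}, $R_n\in S$ is given by $r_n(f)=2^{-1}(2i)^{w+1}(f,R_n)$, and $R_n^m=T_mR_n$.
\item $\TT$ is the $\CC$-algebra of operators on $S$ generated by all $T_m$, and $\TT_0$ is generated by the $T_m$ with $\gcd(m,N)=1$. A subspace is \emph{Hecke stable} if it is stable under $\TT_0$. An \emph{eigenform} is a common eigenvector of $\TT_0$.
\end{enumerate}
\end{defn}

Thus $r_I(f)$ records the odd period polynomial of $f$, or the even one without its two extreme coefficients. The forms $t_jR_n$ $(1\le j\le M,\ n\in I)$ span $S$ if and only if
\begin{equation}\label{dual}
 f\longmapsto\bigl(r_I(t_1^*f),\dots,r_I(t_M^*f)\bigr)
\end{equation}
is injective. We have $r_n(\omega f)=(-1)^{n+1}N^{w/2-n}r_{w-n}(f)$, so $\omega$ preserves $\ker r_I$. Since $T_m^*=\omega T_m\omega$, the stars in \eqref{dual} may be dropped when each $t_j$ is some $T_m$.

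Our first theorem says that the period map cannot collapse any Hecke stable subspace by more than it collapses the whole space, up to $\epsilon$.

\begin{thm}\label{rank}
Let $N\ge4$ and $\epsilon>0$. If $w$ is large enough in terms of $N$ and $\epsilon$, then every Hecke stable subspace $E\subset S$ satisfies
$$
 \dim r_I(E)\ge\Bigl(\frac6\psi-\epsilon\Bigr)\dim E .
$$
\end{thm}

The case $E=S$ shows that $6/\psi$ is best possible. From this we obtain the following version of \cite[Theorem 2.4 and Corollary 2.5]{FY} for all the remaining levels.

\begin{thm}\label{sharp}
Let $N\ge6$, and let $w$ be large enough in terms of $N$.
\begin{enumerate}
\item $S$ is an orthogonal sum of $M_0$ Hecke stable subspaces, on each of which $r_I$ is injective.
\item The algebra generated by $\TT$ and $\omega$ contains a self-adjoint operator $t$ such that the forms $t^jR_n$ $(0\le j<M_0,\ n\in I)$ span $S$.
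\item If $I$ consists of even integers, then $(M_0-1)|I|<d_w$. Hence \textup{(1)} fails with fewer subspaces, and the images of the $R_n$ under fewer than $M_0$ linear operators never span $S$. The same holds for odd integers if $6\nmid\psi$ or $X_0(N)$ has genus at least $2$.
\end{enumerate}
\end{thm}

One can stay inside $\TT_0$ at a small cost, which vanishes at prime level. Let $\sigma_0(N)$ be the number of divisors of $N$.

\begin{thm}\label{comm}
Let $N$ and $w$ be as in Theorem \ref{sharp}, and put $M_1=\lfloor\psi/6\rfloor+\lceil\sigma_0(N)/2\rceil$.
\begin{enumerate}
\item There are $t_1,\dots,t_{M_1}\in\TT_0$ such that the $t_jR_n$ $(n\in I)$ span $S$. If $N$ is squarefree, one may take $t_j=T_{p_j}$ with primes $p_j$.
\item If $N$ is prime, then for a set of primes $p$ of density one (depending on $w$), the space $S$ is spanned by
$$
 \bigl\{R_n^{p^j}\ \big|\ 0\le j\le\lfloor(N+1)/6\rfloor,\ n\in I\bigr\}.
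$$
\end{enumerate}
\end{thm}

\noindent{\bf Example.} For $N=11$ we have $d_w=w$. Two translates of $R_2,R_4,\dots,R_{w-2}$ give only $w-2$ forms. For large $w$ and almost all $p$, the three translates by $1$, $T_p$, $T_{p^2}$ span $S$.
\medskip

In these theorems the weight is large and the operators depend on it. The next theorem has neither restriction.

\begin{thm}\label{fixed}
For every $N\ge2$ there is an integer $M(N)$ such that, for every $w$ with $|I|\ge2$, the space $S$ is spanned by
$$
 \{R_n^m\ |\ 1\le m\le M(N),\ n\in I\}.
$$
In particular, for $w\ge6$ a cusp form $f\in S$ is determined by the odd period polynomials of $T_1f,\dots,T_{M(N)}f$, and also by the even ones.
\end{thm}

The condition $|I|\ge2$ holds for $w\ge6$ and cannot be dropped. If it fails, $I$ contains at most the central index, and $r_I$ kills every newform with root number $-1$.

We can now extend \cite[Theorem 2.7]{FY} to all levels. For $l\ge1$ let
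$$
 \mathbf A_l=\bigl[\,r_{n'}(T_{m'}T_lT_mR_n)\,\bigr],
$$
with rows indexed by $(m',n')$ and columns by $(m,n)$. Here $m,m'\le M(N)$, $0<n,n'<w$, $n$ is even and $n'$ is odd. By the Hecke relations and \cite[Theorem 2.3]{FY}, the entries are explicit finite sums involving Bernoulli numbers.

\begin{cor}\label{matrix}
Let $N\ge2$ and $w\ge6$. Then $\mathbf A_1$ has rank $d_w$. Let $\mathbf S_1$ be an invertible submatrix of order $d_w$, and let $\mathbf S_l$ be the corresponding submatrix of $\mathbf A_l$. The $R_n^m$ belonging to the chosen columns form a basis of $S$, and in this basis $T_l$ has matrix $\mathbf S_1^{-1}\mathbf S_l$.
\end{cor}

\noindent{\bf Remark.} We give no explicit value for $M(N)$, or for the weight from which Theorem \ref{sharp} holds. We have not been able to decide whether the particular operators $T_1,\dots,T_{M_0}$ suffice in large weight.

\section{Proof of Theorem \ref{rank}}

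For $h\in S$ and $\gamma\in\SL_2(\ZZ)$ put $\rho_h(z)=y^{k/2}|h(z)|$ and $h_\gamma=h|\gamma^{-1}$. The latter is a power series in $e(z/N)$ without constant term. Let $\hgt(z)=\max_{\gamma\in\SL_2(\ZZ)}\im\gamma z\ge\sqrt3/2$.

\begin{lem}\label{decay}
If $\rho_h\le B$ on the horocycle $\im\gamma z=kN$, then $\rho_h(z)\le BkN/\im\gamma z$ for $\im\gamma z\ge kN$. Moreover $\sup\rho_h\ll k\|h\|$.
\end{lem}

\begin{proof}
Apply the maximum principle to $h_\gamma(z)e(-z/N)$. For $\im\gamma z=skN$ with $s\ge1$ it gives $\rho_h(z)\le Bs^{k/2}e^{-2\pi k(s-1)}\le B/s$. Hence $\rho_h$ is largest at a point $z$ with $\hgt(z)\le kN$. The hyperbolic disc $\Delta$ of radius $1$ about $z$ maps to $\Gamma_0(N)\backslash\HH$ with multiplicity $O(k)$. The mean value inequality $\rho_h(z)^2\ll k\int_\Delta\rho_h^2\,d\mu$ finishes the proof.
\end{proof}

Let $H\subset\Gamma_0(N)$ be generated by $-1$, $\sm1101$ and $\sm10N1$, that is, by the stabilizers of the inequivalent cusps $\infty$ and $0$. The $H$-translates of the imaginary axis form a connected subgraph $\mathcal G$ of the Farey tessellation. We call a convex ideal polygon \emph{admissible} if its vertices are vertices of $\mathcal G$ other than $\infty$.

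For rational $a\ne b$ let $O_{ab}$ be the circle with diameter $[a,b]$. Put $\rho_h(t)=\rho_h(-t)$ for $\im t<0$, and
$$
 J_{ab}(h)=\oint_{O_{ab}}\rho_h(t)\frac{|dt|}{|t-b|}.
$$
On $O_{ab}$ we have
\begin{equation}\label{thales}
 |t-a|\,|t-b|=|a-b|\,|\im t|.
\end{equation}
Let $c$ be the denominator of $b$. Suppose that $\rho_h\le B$ on $O_{ab}$ and on the horocycles of Lemma \ref{decay} at $\pm b$. That lemma and \eqref{thales} give $\rho_h(t)\le BkNc^2|a-b||t-b|/|t-a|$ on $O_{ab}$. We use this on the half of the circle nearer to $b$, and $\rho_h\le B$ on the other half, to get
\begin{equation}\label{Jbound}
 J_{ab}(h)\ll B\,(1+kc^2|a-b|).
\end{equation}

The next proposition is the main tool of the paper. Working on both half planes at once is in the spirit of Bers's treatment of Eichler cohomology \cite{Be}.

\begin{prop}\label{cauchy}
Suppose that $r_I(h)=0$ and that $z$ is interior to an admissible polygon. Then
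$$
 \rho_h(z)\le\frac1{2\pi}\sum_{(a,b)}
 \left(\frac{|a-b|\,y}{|z-a||z-b|}\right)^{k/2}
 J_{ab}(h)\,\max_{t\in O_{ab}}\frac{|z-b|}{|z-t|},
$$
where $(a,b)$ runs over the positively oriented sides.
\end{prop}

\begin{proof}
Let $\varepsilon$ be the common value of $(-1)^n$ for $n\in I$. Extend $h$ to the lower half plane by $h(t)=\varepsilon h(-t)$. Since $\sm{-1}001$ normalizes $\Gamma_0(N)$, the extension still has weight $k$ under $\Gamma_0(N)$. For cusps $a,b$ let $\ell_{a,b}(P)$ be the integral of $h(t)P(t)\,dt$ along the geodesic from $a$ to $b$, and then back along its complex conjugate.

Let $P$ be a polynomial of degree at most $w$. For $\gamma\in\Gamma_0(N)$ with bottom row $(c,d)$, put $P^\gamma(t)=(ct+d)^wP(\gamma t)$. Then
$$
 \ell_{a,b}(P)+\ell_{b,b'}(P)=\ell_{a,b'}(P),\qquad
 \ell_{\gamma a,\gamma b}(P)=\ell_{a,b}(P^\gamma).
$$
Also $\ell_{0,\infty}(t^n)=(1+\varepsilon(-1)^n)r_n(h)=0$ for all $0<n<w$. So on such polynomials $\ell_{0,\infty}=\delta_\infty-\delta_0$, where $\delta_\infty(P)$ is a fixed multiple of the coefficient of $t^w$, and $\delta_0(P)$ is a fixed multiple of $P(0)$. Each of these is invariant under the stabilizer of its cusp. We may therefore define $\delta_{\gamma a}(P)=\delta_a(P^\gamma)$ for $\gamma\in H$ and $a\in\{0,\infty\}$. For a finite vertex $a$ of $\mathcal G$ we have $\delta_a(P)=\alpha_aP(a)$ with a constant $\alpha_a$. Since $\mathcal G$ is connected, any two finite vertices satisfy
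\begin{equation}\label{cobound}
 \ell_{a,b}(P)=\alpha_bP(b)-\alpha_aP(a).
\end{equation}

Cauchy's theorem on the polygon and on its conjugate gives
$$
 2\pi i\,h(z)=\sum_{(a,b)}\ell_{a,b}\Bigl(\frac1{t-z}\Bigr).
$$
It applies because $h$ decays exponentially towards the vertices. For each side put
$$
 K_{ab}(t)=\frac1{t-z}\Bigl(\frac{t-a}{z-a}\Bigr)^{k/2}\Bigl(\frac{t-b}{z-b}\Bigr)^{k/2-1},
 \qquad P_{ab}(t)=\frac1{t-z}-K_{ab}(t).
$$
Then $P_{ab}$ is a polynomial of degree $w$ which agrees with $1/(t-z)$ at $a$ and $b$. By \eqref{cobound}, the sum of the $\ell_{a,b}(P_{ab})$ telescopes to zero. Hence $2\pi i\,h(z)=\sum\ell_{a,b}(K_{ab})$. Taking absolute values and using \eqref{thales} gives the result.
\end{proof}

The ratio raised to the power $k/2$ is the sine of the angle subtended by $[a,b]$ at $z$. It is less than $1$ when $z\notin O_{ab}$. Let $\mathcal N$ be the union of the interiors of all admissible polygons. By Lemma \ref{decay}, \eqref{Jbound} and Proposition \ref{cauchy}, for each compact $K\subset\mathcal N$ there is $\eta>0$ such that
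\begin{equation}\label{small}
 \sup_K\rho_h\ll_K e^{-\eta k}\|h\|\qquad\text{whenever }r_I(h)=0 .
\end{equation}

\begin{lem}\label{area}
For $N\ge4$ the image of $\mathcal N$ in $\Gamma_0(N)\backslash\HH$ has area $2\pi$.
\end{lem}

\begin{proof}
The finite vertices of $\mathcal G$ are dense in the limit set of $H$, so $\mathcal N$ is the interior of the convex hull of that set. For $N\ge4$ the group $H/\{\pm1\}$ is free of rank two, with fundamental domain $|x|\le\frac12$, $|Nz\pm1|\ge1$. Its convex core has Euler characteristic $-1$ and geodesic (possibly empty) boundary. By Gauss--Bonnet, $H\backslash\mathcal N$ has area $2\pi$.

It remains to show that $\gamma\mathcal N\cap\mathcal N=\emptyset$ for $\gamma\in\Gamma_0(N)\setminus H$. The graphs $\mathcal G$ and $\gamma\mathcal G$ share no vertex, because $0$ and $\infty$ are inequivalent and $H$ contains their stabilizers. Both graphs are connected, and Farey edges do not cross. So no two vertices of one separate two vertices of the other on $\RR\cup\{\infty\}$. Polygons inscribed in the two vertex sets are therefore disjoint.
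\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
By Lemma \ref{area} there is a continuous $\chi:\Gamma_0(N)\backslash\HH\to[0,1]$, compactly supported in the image of $\mathcal N$, with
$$
 \frac3{\pi\psi}\int\chi\,d\mu>\frac6\psi-\frac\epsilon2 .
$$
We compute the trace on $E$ of the Hermitian form $Q(h)=\int\chi\rho_h^2\,d\mu$ in two ways.

First, $E$ has an orthonormal basis of eigenforms. By Theorem A of the appendix, for large $k$ each of them has $Q\ge6/\psi-\epsilon/2$.

Second, extend an orthonormal basis of $E\cap\ker r_I$ to one of $E$. By \eqref{small}, for large $k$ the vectors in the kernel have $Q\le\epsilon/2$. The other $\dim r_I(E)$ vectors have $Q\le1$. Hence
$$
 \Bigl(\frac6\psi-\frac\epsilon2\Bigr)\dim E\le\dim r_I(E)+\frac\epsilon2\dim E .
$$
Neither condition on $k$ depends on $E$.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{comm}}

Since $M_0>\psi/6$, Theorem \ref{rank} shows that for large $w$
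\begin{equation}\label{RH}
 \dim E\le M_0\dim r_I(E)\qquad\text{for every Hecke stable }E .
\end{equation}
We use the Rado--Horn theorem \cite{Horn}: a finite family of vectors can be partitioned into $M$ linearly independent families if every subfamily of $j$ vectors spans a space of dimension at least $j/M$. Checking this condition by a trace computation is a device from frame theory; see \cite{CKS}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mathcal H$ be the algebra generated by $\TT$ and $\omega$. It is closed under adjoints. The pairing $(t,f)\mapsto a_1(tf)$ between $\TT$ and $S$, where $a_1$ is the first Fourier coefficient, is perfect. So the dual of $S$ is free of rank one over $\TT$, and $\TT$ is its own commutant. The commutant $\mathcal H'$ is therefore closed under adjoints and satisfies $\TT_0\subset\mathcal H'\subset\TT$. Choose an orthonormal basis $(f_i)$ of $S$ which diagonalizes $\mathcal H'$. It consists of eigenforms, and every operator diagonal in this basis lies in $\mathcal H''=\mathcal H$.

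By \eqref{RH} and the Rado--Horn theorem, the $r_I(f_i)$ fall into $M_0$ linearly independent families. The corresponding $f_i$ span subspaces $E_1,\dots,E_{M_0}$ as in (1).

Let $t$ act as multiplication by $i$ on $E_i$. Suppose that $h=\sum h_i$, with $h_i\in E_i$, satisfies $r_I(t^jh)=0$ for $0\le j<M_0$. Vandermonde's determinant gives $r_I(h_i)=0$ for all $i$, so $h=0$. By \eqref{dual} this proves (2).

Let $X_0(N)$ have genus $g$, with $\nu_\infty$ cusps and $\nu_2$, $\nu_3$ elliptic points. Then $\psi/12=g-1+\nu_\infty/2+\nu_2/4+\nu_3/3$, and
$$
 d_w=(k-1)(g-1)+\frac w2\nu_\infty+\Bigl\lfloor\frac k4\Bigr\rfloor\nu_2+\Bigl\lfloor\frac k3\Bigr\rfloor\nu_3\ \ge\ \frac\psi6\cdot\frac w2+g-1 .
$$
We have $|I|=w/2-1$ in the even case, $|I|=w/2$ in the odd case, and $\psi>6$. This gives (3).
\end{proof}

The following is a standard consequence of the largeness of Galois images.

\begin{lem}\label{cheb}
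If $N$ is squarefree and $U\subset\TT_0$ is Zariski open and nonempty, then $T_p\in U$ for a set of primes $p$ of density one.
\end{lem}

\begin{proof}
Identify $\TT_0$ with $\CC^s$ by means of the $s$ newforms of weight $k$ and level dividing $N$, and fix an isomorphism $\overline{\mathbb Q}_\ell\cong\CC$. The $\ell$-adic representations of these forms have the same determinant, so a twist relating two of them is quadratic. A nontrivial quadratic twist of such a newform does not have squarefree level. Thus no form has complex multiplication, and no two representations are twists of each other.

By \cite[Section 4]{Ri}, each image is Zariski dense in $\mathit{GL}_2$. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka}, the joint image is dense in the connected group of $s$-tuples of matrices with equal determinants. The traces map this group onto $\CC^s$ and send Frobenius at $p$ to $T_p$. The preimage of the complement of $U$ is a proper closed subset stable under conjugation. By Chebotarev's theorem in the form of \cite[Section 5.2]{Se}, the primes whose Frobenius lies in it have density zero.
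\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
Let $S^\pm$ be the eigenspaces of $\omega$. For $t_j\in\TT_0$, the kernel of $f\mapsto(r_I(t_jf))_j$ is stable under $\omega$. So injectivity may be checked on $S^+$ and $S^-$ separately.

Write $S^\pm=\bigoplus E_\pi$ as a sum of eigenspaces of $\TT_0$. A newform $f_0$ of level $N_0$ contributes the forms $f_0(mz)$, $m\mid N/N_0$, to $S$. Up to scalars, $\omega$ permutes them by $m\mapsto N/(N_0m)$. Hence $\dim E_\pi\le b:=\lceil\sigma_0(N)/2\rceil$.

For $0\ne f=\sum f_\pi\in S^\pm$, the space $V_f=r_I(\TT_0f)$ is spanned by the $r_I(f_\pi)$. It is nonzero by \eqref{RH}. Let $Z_j$ be the set of $f$ with $\dim V_f=j$. It is covered by finitely many pieces, on each of which $j$ specified components $r_I(f_\pi)$ form a basis of $V_f$. The lines $\CC f_\pi$ for these $\pi$ depend on at most $(b-1)j$ parameters, and they determine $V=V_f$. Once they are fixed, $f$ lies in $\bigoplus_\pi(E_\pi\cap r_I^{-1}V)$. This space is Hecke stable, so by \eqref{RH} it has dimension at most $M_0j$. Thus
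$$
 \dim Z_j\le(M_0+b-1)j=M_1j .
$$

For $f\in Z_j$, the equations $r_I(t_1f)=\dots=r_I(t_{M_1}f)=0$ define a subspace of codimension $M_1j$ in $\TT_0^{M_1}$. It depends only on the line $\CC f$, and these lines form a family of dimension less than $M_1j$. So the union of all these subspaces is not Zariski dense. Injectivity on $S$ therefore holds on a nonempty Zariski open set of tuples. Since $\TT_0$ is closed under adjoints, this proves the first part of (1). For squarefree $N$, the self-adjoint operators $T_p$ are Zariski dense in $\TT_0$ by Lemma \ref{cheb}. This proves the second part.

If $N$ is prime then $b=1$, and $\TT_0$ acts on $S^\pm$ as the full diagonal algebra. The argument for Theorem \ref{sharp}(2), applied to $S^\pm$, gives $t\in\TT_0$ such that $f\mapsto(r_I(t^jf))_{0\le j<M_0}$ is injective on $S^\pm$. This is a Zariski open condition on $t$. By Lemma \ref{cheb}, almost every $T_p$ satisfies it for both signs. Since $T_{p^j}$ is a monic polynomial of degree $j$ in $T_p$, we obtain (2).
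\end{proof}

\section{Proof of Theorem \ref{fixed} and Corollary \ref{matrix}}

We shall use the norm
$$
 [h]=\sup_z\ \rho_h(z)\hgt(z)^{-k/2}.
$$
It is the supremum of all the $|h_\gamma|$ on the standard fundamental domain of $\SL_2(\ZZ)$. By the maximum principle it is attained at a point with $\hgt(z)\le1$.

\begin{lem}\label{cusp}
There is $C=C(N)$ such that, if $k$ is large and $r_I(h)=0$, then
$$
 \rho_h(z),\ \rho_{\omega h}(z)\ \le\ C^k[h]\,y^{1-k/2}\qquad(y\ge2).
$$
\end{lem}

\begin{proof}
Let $B_0$ be the supremum of $\rho_h$ and $\rho_{\omega h}$ on $y\ge2$. Both functions are also at most $B_0$ on the horoball $\im(-1/Nz)\ge2$ and on its integer translates. The part of the geodesic from $0$ to $1$ outside these horoballs is relatively compact. So \eqref{Jbound} holds for $h$ and $\omega h$, on every side $(j,j+1)$, with $B=B_0+C_1^k[h]$.

Apply Proposition \ref{cauchy} to the polygon whose vertices are the integers in $[-J,J]$. As $J\to\infty$, the side $(J,-J)$ contributes $O_{h,z}(J^{1-k/2})\to0$. For $y\ge2$ we obtain
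$$
 \rho_h(z),\ \rho_{\omega h}(z)\ \ll\ kB\sum_{j\in\ZZ}|z-j|^{-k/2}\ \ll\ kB\,y^{1-k/2}.
$$
For large $k$ this gives $B_0\le B/2$. Hence $B\le2C_1^k[h]$, and the lemma follows.
\end{proof}

The next lemma recovers the low frequencies of a periodic function from a narrow range of its Bernstein means.

\begin{lem}\label{bern}
Given $\sigma\in(0,1)$ and $\kappa>0$, there is $\tau\in(0,1)$ such that the following holds for large $k$. Let $\Phi(u)=\sum_\nu c_\nu e(\nu u)$ be a trigonometric polynomial with a period at most $\tau$, and with $|\Phi|\le1$ on $\RR$. Suppose that
$$
 \Bigl|\int_0^1\Phi(u)u^n(1-u)^{w-n}du\Bigr|\le e^{-\kappa k}\int_0^1u^n(1-u)^{w-n}du
$$
for all $n\in I$ with $|n/k-\sigma|\le\kappa$. Then $|c_\nu|\le e^{-\tau k}$ for $|\nu|\le\tau k$.
\end{lem}

\begin{proof}
We take $r>0$ small in terms of $\sigma$ and $\kappa$, and then $k$ large. Put $\tau=r^3$ and $D=\lfloor r^{5/2}k\rfloor$. The positive constants $c,C$ below depend only on $\sigma$. Choose $n_0\in I$ with $|n_0-\sigma k|\le1$, and set
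$$
 B(u)=\Bigl(\frac u\sigma\Bigr)^{n_0}\Bigl(\frac{1-u}{1-\sigma}\Bigr)^{w-n_0},\qquad
 s=\Bigl(\frac{(1-\sigma)u}{\sigma(1-u)}\Bigr)^2 .
$$
The hypothesis applies to the weights $Bs^j$ with $0\le j\le D$.

We have $\log B=k\,\Xi(u)+O(1+|\log s|)$, where
$$
 \Xi(u)=\sigma\log\frac u\sigma+(1-\sigma)\log\frac{1-u}{1-\sigma}=-\theta(u-\sigma)^2+O(|u-\sigma|^3)
$$
near $u=\sigma$, with $\theta=1/(2\sigma(1-\sigma))$. The function $\Xi$ is concave in $\log s$, so $\Xi\le-cr|\log s|$ when $|s-1|\ge r/2$. For $0<u<1$ and $0\le j\le D$ it follows that
\begin{equation}\label{Bs}
 Bs^j\le e^{-cr^2k}\ \text{ if }|s-1|\ge r/2,\qquad Bs^j\ll2^D\ \text{ otherwise}.
\end{equation}

For $|u_0-\sigma|\le\tau$ and $|\nu|\le\tau k$, put $W(u)=e(-\nu u)e^{-\theta k(u-u_0)^2}$. On the complex disc $|s-1|\le r$, the quotient $W/B$ is holomorphic in $s$. It is bounded there by $e^{Cr^3k}$, because the quadratic terms cancel. Let $\Pi(s)$ be its Taylor polynomial of degree $D$ at $s=1$. Cauchy's estimates give
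$$
 |W-B\Pi|\ll e^{Cr^3k}2^{-D}\qquad(0<u<1,\ |s-1|\le r/2).
$$
They also show that the absolute values of the coefficients of $\Pi$, in powers of $s$, have sum at most $2e^{Cr^3k}(2/r)^D\le e^{r^{9/4}k}$. The integral of $|W|$ over the rest of $\RR$ is $O(e^{-cr^2k})$. With \eqref{Bs} and the hypothesis, we get
$$
 \int_\RR\Phi W\,du\ll e^{Cr^3k}2^{-D}+e^{(r^{9/4}-cr^2)k}+2^De^{(r^{9/4}-\kappa)k}\ll e^{-2\tau k}.
$$
The mean of the left side, as $u_0$ runs over one period of $\Phi$, is $c_\nu\sqrt{\pi/(\theta k)}$.
\end{proof}

We also need Tur\'an's lemma (see \cite{Na}). If $\Sigma$ is a trigonometric polynomial of period $1$ with $m$ terms, and $J$ is an interval of length at most $1$, then
\begin{equation}\label{turan}
 \sup_\RR|\Sigma|\le(C_0/|J|)^{m-1}\sup_J|\Sigma|,
\end{equation}
where $C_0$ is an absolute constant.

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $K_M=\{f\in S\mid r_I(T_mf)=0\text{ for all }m\le M\}$. We must show that $K_M=0$ for some $M$ independent of $w$.

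Suppose first that $M\ge k\psi/12$. By Sturm's bound and the duality between $\TT$ and $S$, the $T_m$ with $m\le M$ span $\TT$. So $K_M$ is stable under $\TT$. If it is nonzero, it contains an eigenvector $f$ of all the $T_m$. The largest $n\in I$ satisfies $n+1>(k+1)/2$, so $L(f,n+1)$ is given by an absolutely convergent Euler product. Thus $r_n(f)\ne0$, a contradiction.

If the theorem is false, there is therefore a sequence of forms $f\in K_M$, for a fixed parity, with $[f]=1$, $M\to\infty$ and $k\to\infty$. All estimates below are meant for late enough terms of this sequence, and all auxiliary constants and primes are independent of $k$.

For a cusp $\fa=\gamma^{-1}\infty$ and an integer $Y\ge1$, put $G_\fa(Y)=\sup_{y\ge Y}|f_\gamma(z)|\le1$. This depends only on the $\Gamma_0(N)$-class of $\fa$. After passing to a subsequence, we may define
$$
 g_\fa(Y)=\lim_{k\to\infty}\frac1k\log G_\fa(Y),\qquad g_\fa=\inf_Yg_\fa(Y)\in[-\infty,0].
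$$
Lemma \ref{cusp} shows that $g_0=g_\infty=-\infty$.

For a prime $p\nmid N$ put $h_p=p^{1-k}T_pf$, so that $r_I(h_p)=0$. We have $h_p=p^{-k/2}\sum_\alpha f|\alpha$, a sum over $p+1$ integral matrices of determinant $p$. Each satisfies $\hgt(\alpha z)\le p\hgt(z)$. Separating the cases $\hgt(\alpha z)\ge Y$ and $\hgt(\alpha z)<Y$, we find
\begin{equation}\label{hp}
 [h_p]\le(p+1)\max\bigl\{\max_\fa G_\fa(Y),\ (2Y/p)^{k/2}\bigr\}.
\end{equation}
In particular $[h_p]\le p+1$.

\medskip\noindent\emph{Case 1: $g_\fa=-\infty$ for every $\fa$.}
By Lemma \ref{cusp} for $\omega f$, there is $y_*<1/2$ such that
\begin{equation}\label{arc}
 \rho_f(x+iy)\le e^{-3k}\qquad(|x|\le y\le y_*).
\end{equation}
Since $[f]=1$, we have $\rho_f\ge e^{-k}$ at some point of a fixed compact set. Move this set below the line $y=y_*$ by a fixed element of $\Gamma_0(N)$. We obtain a fixed $y_0>0$, and $y_1\in[y_0,y_*]$ depending on $f$, such that
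$$
 F(x)=y_1^{k/2}f(x+iy_1)=\sum_{j\ge1}c_je(jx)
$$
has $\sup|F|\ge e^{-k}$. On the line $y=y_1/2$ we have $\hgt\le2/y_1$. Therefore $|c_j|\le(4/y_1)^{k/2}e^{-\pi jy_1}$, and $\sum_{j>Xk}|c_j|\le e^{-3k}$ for a fixed $X$.

For $z=x+iy_1$ and $p>\max(N,2/y_0)$, the definition of $T_p$ and Lemma \ref{cusp} give
\begin{align*}
 \Bigl|\sum_{b\bmod p}F(x+b/p)\Bigr|
 &\le p^{k/2}\rho_{h_p}(pz)+\rho_f(p^2z)\\
 &\le pC^k[h_p]\,y_0^{1-k/2}+C^k(p^2y_0)^{1-k/2}.
\end{align*}
Use \eqref{hp} with $Y$ large. By the assumption of this case, there is $p_0$ such that the right side is at most $e^{-3k}$ for each fixed $p>p_0$. For such $p$ we get $|c_j|\le e^{-3k}$ whenever $p\mid j$.

Choose $\eta>0$ with $(C_0/y_0)^{\eta X}\le e$, and then $p_1$ with $\prod_{p_0<p\le p_1}(1-1/p)<\eta$. Let $\Sigma$ consist of the terms of $F$ for which $j\le Xk$ and $j$ has no prime factor in $(p_0,p_1]$. It has at most $\eta Xk$ terms, and $F-\Sigma\ll ke^{-3k}$. By \eqref{arc} and \eqref{turan}, $\sup|F|\ll ke^{-2k}$. This contradicts $\sup|F|\ge e^{-k}$.

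\medskip\noindent\emph{Case 2: some $g_\fa$ is finite.}
We shall find a range of $n$ in which one pair of cusps $\pm d_0/c_0$ dominates $r_n(h_p)$. For coprime $c,d>0$ put
$$
 g(c,d)=\max(g_{d/c},g_{-d/c}),\qquad \Lambda_{c,d}(s)=g(c,d)-s\log c-(1-s)\log d .
$$
On $[\frac13,\frac23]$ we have $\Lambda_{c,d}\le-\frac13\log cd$. Those $\Lambda_{c,d}$ which are finite have distinct slopes, and there is at least one. So there are a pair $(c_0,d_0)$ and an interval $[\sigma-\kappa,\sigma+\kappa]\subset[\frac13,\frac23]$, with $\kappa>0$, on which
\begin{equation}\label{dom}
 \Lambda_{c_0,d_0}\ge\Lambda_{c,d}+2\kappa\qquad\text{for all other }(c,d).
\end{equation}
Put $g=g(c_0,d_0)$. Take $\tau$ from Lemma \ref{bern}, and let $\eta=\tau/6$. Fix $A>0$ with $-A\le\Lambda_{c_0,d_0}-2\kappa$ on the interval. We call a quantity \emph{negligible} if it is $O(e^{-Ak})$ uniformly for $k/3\le n\le2k/3$. We shall choose constants $L,L',X,Y$ in this order, and finally a large prime $p\equiv1\pmod N$.

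Let $\gamma\in\SL_2(\ZZ)$ run over matrices whose bottom rows $(c,d)$ represent $\mathbb P^1(\mathbb F_p)$. The matrices $\gamma^{-1}\sm p001\gamma$ are congruent to $1$ modulo $N$ and lie in distinct left $\SL_2(\ZZ)$-orbits. So they may serve as the $\alpha$ above, and
\begin{equation}\label{expand}
 h_p(z)=\sum_\gamma f_\gamma(p\gamma z)(cz+d)^{-k}.
\end{equation}
We insert this into $r_n(h_p)$, in three steps.

(a) By Lemma \ref{cusp}, $|h_p(iy)|\le(p+1)(CN)^k\min(y^{-1},y^{1-k})$ for $y\notin[1/(2N),2]$. So we can choose $L$, independently of $p$, such that the part of $r_n(h_p)$ with $y\notin[1/L,L]$ is negligible. We take $L$ so large that this remains true with $h_p(iy)$ replaced by $e^k\min(1,y^{-k})$.

(b) Let $L'=L^2e^A$. Moving $p\gamma z$ into the standard fundamental domain, we see from $[f]=1$ that a term of \eqref{expand} is at most $|c'z+d'|^{-k}$ in absolute value. Here $(c',d')$ is a nonzero integral vector, congruent modulo $p$ to a multiple of $(c,d)$. Let $p>2L'^2$, and suppose that the class $(c:d)$ has no representative with both entries at most $L'$ in absolute value. Then $\max(|c'|,|d'|)>L'$, and the term is at most $(L/L')^k$ on $[i/L,iL]$. Its contribution is negligible. The other classes correspond bijectively to the cusps $\fa=-d/c$ with $|c|,|d|\le L'$. We fix their matrices $\gamma$ independently of $p$, using $\sm abcd$ and $\sm a{-b}{-c}d$ when $c,d>0$. On $[i/L,iL]$ they satisfy $|cz+d|\ge1/L$ and $\im\gamma z\ge\beta$, for some fixed $\beta>0$.

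(c) For such a cusp write $f_\gamma(z)=\sum_{j\ge1}a_{\fa,j}e(jz/N)$. Then
\begin{equation}\label{coef}
 |a_{\fa,j}|\le G_\fa(Y)e^{2\pi jY/N}\qquad\text{for all }Y\ge1 .
\end{equation}
If $g_\fa=-\infty$, the contribution of $\fa$ is negligible once $p$ is large, and we put $\varphi_\fa=0$. Otherwise $cd\ne0$, and we put
$$
 \varphi_\fa(z)=\sum_{1\le j\le Xk/p}a_{\fa,j}e(jpz/N).
$$
If $p\beta\ge2$, then \eqref{coef} with $Y=1$ gives $f_\gamma(pz)-\varphi_\fa(z)\ll e^{-\pi\beta Xk/N}$ for $y\ge\beta$. Choose $X\ge1$ so that the resulting error is negligible. Next choose $Y$ with $g_\fa(Y)<g_\fa+\eta$ whenever $g_\fa$ is finite, and require $p\ge2\pi XY/\eta$. By \eqref{coef}, the coefficients of $\varphi_\fa$ are at most $e^{(g_\fa+2\eta)k}$. Hence
\begin{equation}\label{phi}
 |\varphi_\fa(z)|\le\tfrac12e^{(g_\fa+3\eta)k}\qquad(y\ge0).
\end{equation}
By the last requirement in (a), we may now restore the full range of integration. So $\sum_\fa\int_0^{i\infty}\varphi_\fa(\gamma z)(cz+d)^{-k}z^n\,dz$ is negligible for $n\in I$.

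Substitute $u=cz/(cz+d)$, so that $\gamma z=b/d+u/(cd)$. The integrand becomes entire in $u$, and the path may be moved to $[0,1]$. Pairing $\fa$ with $-\fa$, we find that
\begin{equation}\label{main}
 \sum_{\substack{0<c,d\le L'\\ \gcd(c,d)=1}}c^{-n-1}d^{\,n+1-k}\int_0^1\Phi_{c,d}(u)\,u^n(1-u)^{w-n}du
\end{equation}
is negligible for $n\in I$, where
$$
 \Phi_{c,d}(u)=\varphi_{-d/c}\Bigl(\frac bd+\frac u{cd}\Bigr)-(-1)^n\varphi_{d/c}\Bigl(-\frac bd-\frac u{cd}\Bigr).
$$
This function does not depend on $n\in I$. Its two terms have only positive and only negative frequencies respectively, so their coefficients do not mix.

Put $\Phi=e^{-(g+3\eta)k}\Phi_{c_0,d_0}$. Then $|\Phi|\le1$ on $\RR$, and $\Phi$ has period $Nc_0d_0/p\le\tau$ if $p$ is large. We have $\int_0^1u^n(1-u)^{w-n}du\ge e^{-k}$. So \eqref{dom}, \eqref{phi}, \eqref{main} and the choice of $A$ give
$$
 \int_0^1\Phi(u)u^n(1-u)^{w-n}du\ll e^{-2\kappa k}\int_0^1u^n(1-u)^{w-n}du
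$$
for $n\in I$ with $|n/k-\sigma|\le\kappa$. Let $\fa$ be one of $\pm d_0/c_0$ with $g_\fa=g$. By Lemma \ref{bern}, $|a_{\fa,j}|\le e^{(g-\tau/2)k}$ for $j\le\tau k/p$. For the other $j$ we use \eqref{coef} with $Y=1$. Thus
$$
 G_\fa(Y')\le ke^{(g-\tau/2)k}+\sum_{j>\tau k/p}e^{-2\pi j(Y'-1)/N}.
$$
For large fixed $Y'$ this gives $g_\fa(Y')\le g-\tau/2$, which contradicts $g_\fa=g$. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{matrix}]
By Theorem \ref{fixed}, the forms $R^m_n$ with $n$ even span $S$, and the functionals $r_{n'}\circ T_{m'}$ with $n'$ odd span its dual. So $\mathbf A_1$ has rank $d_w$, and the columns and rows of $\mathbf S_1$ select bases of the two spaces. If $\mathbf T_l$ is the matrix of $T_l$ in the first basis, then $\mathbf S_l=\mathbf S_1\mathbf T_l$.
\end{proof}

\section*{Appendix A: Mass equidistribution for old eigenforms}

\begin{thmA}
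Fix $N$, and let $f\in S_k(\Gamma_0(N))$ run through eigenforms of norm $1$ with $k\to\infty$. Then $\rho_f^2\,d\mu$ tends weakly to $\frac3{\pi\psi}d\mu$ on $\Gamma_0(N)\backslash\HH$.
\end{thmA}

For $N=1$ this is the theorem of Holowinsky and Soundararajan \cite{HS}. For newforms of level $N$, and all bounded continuous test functions, it is due to Hu \cite[Theorem 1.1]{Hu}, following \cite{NPS}. We need oldforms as well, so we check that the method of \cite{HS} covers them. No new idea is involved.

\begin{proof}
Write $f=\sum_{m\mid N/N_0}c_m\,f_0|\sm m001$, where $f_0$ is a newform of level $N_0$, scaled to have norm $1$. The explicit orthonormal basis of \cite[Section 5]{BM} and Deligne's bound give $c_m\ll1$. Hence $\rho_f(z)^2\ll\sum_m\rho_{f_0}(mz)^2$. By Hu's theorem for $f_0$, our measures are tight, and every limit is a probability measure with bounded density. Let $\nu$ be such a limit.

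Let $\lambda(n)$ be the normalized Hecke eigenvalues of $f_0$, and put $\mathcal L=L(1,\ad f_0)$. We have
\begin{equation}\tag{A.1}\label{HS3}
 \mathcal M:=\frac1{(\log k)^2\mathcal L}\prod_{p\le k}\Bigl(1+\frac{2|\lambda(p)|}p\Bigr)\ll(\log k)^{1/6+\epsilon}\mathcal L^{1/2}.
\end{equation}
This is \cite[Lemma 3]{HS}. Its proof rests on Deligne's bound and the standard zero-free region for $L(s,\ad f_0)$, and applies at any fixed level; compare \cite{NPS,Wt}. In particular $\mathcal L\gg(\log k)^{-2}$. After passing to a subsequence, we are in one of two cases.

\medskip\noindent\emph{Case 1: $\mathcal L\le(\log k)^{-2/5}$.}
Then $\mathcal M\ll(\log k)^{-1/30+\epsilon}$. The Fourier coefficients of $f$ satisfy
$$
 |a(n)|^2\ll\frac{(4\pi n)^{k-1}}{\Gamma(k)\mathcal L}\,\tilde\lambda(n)^2,\qquad
 \tilde\lambda(n)=\sum_{m\mid\gcd(n,N)}|\lambda(n/m)|.
$$
The function $\tilde\lambda$ is multiplicative and bounded by the ternary divisor function. For such a function and fixed $l\ge1$, Holowinsky's sieve bound \cite{Ho} is
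$$
 \sum_{n\le X}\tilde\lambda(n)\tilde\lambda(n+l)\ll\frac X{(\log X)^{2-\epsilon}}\prod_{p\le X}\Bigl(1+\frac{\tilde\lambda(p)}p\Bigr)^2 .
$$
Let $W\in C_c(0,\infty)$ be supported in $y\ge y_0>0$. Using $\sqrt{n(n+l)}\le n+l/2$, we obtain
\begin{align*}
 \int_0^\infty\!\!\int_0^1\rho_f^2\,e(lx)W(y)\,d\mu
 &\ll\frac1{k\mathcal L}\sum_{n\ge1}\tilde\lambda(n)\tilde\lambda(n+l)\min(1,2^ke^{-2\pi ny_0})\\
 &\ll(\log k)^\epsilon\mathcal M+o(1)\longrightarrow0 .
\end{align*}
So the lift of $\nu$ to $\HH$ is invariant under horizontal translations. These generate $\SL_2(\RR)$ together with $\Gamma_0(N)$. Hence $\nu$ is a multiple of $\mu$.

\medskip\noindent\emph{Case 2: $\mathcal L>(\log k)^{-2/5}$.}
Since $\nu$ has bounded density, it suffices to test it against Maass cusp forms and incomplete Eisenstein series. Let $\phi_0$ be a fixed Maass newform and $\chi$ a character modulo $N$. Soundararajan's weak subconvexity theorem \cite{So} gives
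\begin{equation}\tag{A.2}\label{weak}
 L(\tfrac12,\ad f_0\times\phi_0)\ll\frac k{(\log k)^{1-\epsilon}},\qquad
 L(\tfrac12+it,\ad f_0\times\chi)\ll\frac{k^{1/2}(1+|t|)^{O(1)}}{(\log k)^{1-\epsilon}} .
\end{equation}
(If $f_0$ is dihedral, one first removes the factor which does not depend on $k$.)

Let $\phi(z)=\phi_0(m''z)$ be of level $N$. For each pair $m,m'$, apply Ichino's formula \cite{Ic} to the pure tensors given by $f_0|\sm m001$, the conjugate of $f_0|\sm{m'}001$, and $\phi$. It expresses the squared absolute value of their integral as a quotient of completed $L$-values times normalized local integrals of matrix coefficients. These local integrals equal $1$ at $p\nmid N$. The one at infinity is independent of $k$ by \cite{Wat}, and the gamma factors contribute $O_\phi(1/k)$.

At $p\mid N$ the three vectors are fixed by an open subgroup depending only on $N$. The representation of $f_0$ is tempered, and that of $\phi_0$ is $\vartheta$-tempered for some $\vartheta<1/2$. By \cite{CHH} and \cite[Section 2.5]{MV}, the product of the matrix coefficients is $O_\phi(\Xi_p^{3-2\vartheta})$, where $\Xi_p$ is the Harish-Chandra function. This is integrable, and the normalizing Euler factors are bounded. (For much more general bounds of this kind see \cite{Ne}.) Thus
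$$
 \Bigl|\int\phi\,\rho_f^2\,d\mu\Bigr|^2\ll_\phi\frac{|L(\frac12,\ad f_0\times\phi_0)|}{k\mathcal L^2}\ll(\log k)^{-1/5+\epsilon}\longrightarrow0 .
$$

Finally, let $\gamma\in\SL_2(\ZZ)$, and write $n=n_0n'$ with $n_0\mid N^\infty$ and $\gcd(n',N)=1$. Factoring the Whittaker function shows that the coefficient of $e(nz/N)$ in $f_\gamma$ is
$$
 \Bigl(\frac{(4\pi n/N)^{k-1}}{\Gamma(k)\mathcal L}\Bigr)^{1/2}\lambda(n')\,b(n_0,n'),
$$
where $b(n_0,n')$ depends on $n'$ only modulo $N$. The uniform bound for tempered Whittaker functions \cite[Section 3.2.3]{MV} gives $b(n_0,n')\ll n_0^{1/8}$. Hence
$$
 \mathcal D(s):=\int_0^\infty\!\!\int_0^N|f_\gamma|^2y^{k+s}d\mu
 =\frac{N\,\Gamma(s+k-1)}{(4\pi/N)^s\,\Gamma(k)\mathcal L}\sum_{n\ge1}\frac{\lambda(n')^2|b(n_0,n')|^2}{n^s}.
$$
Expand $|b(n_0,\cdot)|^2$ in characters modulo $N$. The Dirichlet series becomes a combination of the functions $L(s,\chi)L(s,\ad f_0\times\chi)/L(2s,\chi^2)$, with coefficients bounded on $\operatorname{Re}s\ge\frac12$. By \eqref{weak},
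$$
 \mathcal D(\tfrac12+it)\ll(1+|t|)^{O(1)}(\log k)^{-3/5+\epsilon}.
$$
Up to a factor depending only on $s$ and the cusp, $\mathcal D(s)$ is the integral of $\rho_f^2$ against the Eisenstein series at $\gamma^{-1}\infty$. That series has a single pole in $\operatorname{Re}s\ge\frac12$, at $s=1$, with residue $3/(\pi\psi)$. Mellin inversion and a shift to $\operatorname{Re}s=\frac12$ now show that $\nu$ and $\frac3{\pi\psi}\mu$ agree on incomplete Eisenstein series. This completes the proof.
\end{proof}

\end{document}
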